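\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Open problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{Nematic order on $\Z^2$ for hard rectangles of aspect ratio $2000$ and for long hard rods almost up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $l\times w$ hard rectangles on the square lattice have a nematic phase whenever $l\ge1000(2w-1)$, at all fugacities $100/l^2\le z\le 1/(10l(2w-1))$.
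Thus an aspect ratio of $2000$ suffices ($1000$ for rods), in place of the bound $10^{72}$ obtained by He.
For rods of large length $k$, we show that the nematic phase persists throughout the range $100/k^2\le z\le(k/(C\log k))^k$, whereas earlier results required $z\ll1/k$.
The lower endpoint is optimal up to a constant factor.
The upper endpoint agrees, up to $O(k)$, with the critical chemical potential $k\log(k/\log k)$ predicted by Shah--Dhar--Rajesh.
The first result combines a Peierls argument with disagreement percolation.
The second rests on an interface estimate obtained by scanning each configuration in two opposite directions.
\end{abstract}

\section{Introduction}

A gas of long hard particles can gain entropy by ordering.
This is the content of Onsager's theory of nematic liquid crystals~\cite{onsager}.
Parallel rods exclude much less volume from one another than crossed rods do, so a sufficiently dense gas selects a direction while remaining spatially homogeneous.

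One of the simplest models in which this can be examined rigorously consists of $l\times w$ rectangles on the square lattice, each horizontal or vertical, and each weighted by a fugacity $z$.
Two quantitative questions arise.
How large must the aspect ratio $k:=l/w$ be for a nematic phase to form, and over what range of $z$ does that phase persist?
This paper addresses both.

\subsection{Background}

For rods ($w=1$), Ghosh--Dhar~\cite{ghosh} found numerically that a nematic phase exists when $k\ge7$, and argued that it is lost again near close packing.
The first transition is expected at $z$ of order $k^{-2}$.
For the second, Shah--Dhar--Rajesh~\cite{shah} compared the entropy of aligned rods with that of fully packed rods~\cite{dhar}.
They predicted that, for large $k$, it takes place at
\begin{equation}\label{eqn: prediction}
\log z\approx k\log(k/\log k),
\end{equation}
when the fraction of uncovered sites is about $k^{-2}\log k$.
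For $w\ge2$, the simulations of Kundu--Rajesh~\cite{kundu} indicate that the nematic phase gives way to a columnar phase at a packing fraction that stays away from $0$ and $1$ as $k\to\infty$.

Much less has been proved.
Heilmann--Lieb~\cite{heilmann} showed that dimers have no phase transition, and Ioffe--Velenik--Zahradn\'ik~\cite{ioffe} obtained orientational order for polydisperse rods.
Disertori--Giuliani~\cite{disertori} established a nematic phase for rods of a single large length in the regime $k^{-2}\ll z\ll k^{-1}$, with unspecified constants.
The work closest to ours is that of He~\cite{he}, who made the two-scale cluster expansion of~\cite{disertori,plates} explicit and extended it to rectangles.
That paper proves nematic order for $k\ge10^{72}$, in a window of fugacities of order $l^{-2}\log k$.
It poses as open problems both the reduction of this bound and the extension to fugacities beyond the reach of the low-density expansion.

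\subsection{Method and main result}

We use two different arguments.
The first applies to all rectangles and is designed to give small constants.
It follows Ruelle's proof for the Widom--Rowlinson model~\cite{ruelle}: an island of vertical rectangles is replaced by horizontal ones, and the empty shore around it is then filled.
Exchanging the orientations inside an island is not a symmetry of our model.
We control the resulting error inductively by the disagreement percolation method of van den Berg~\cite{vdb,vdbs}, so no cluster expansion is needed.
The same method rules out positional order, a use to which it has been put by Hadas--Peled~\cite{hadas} and He~\cite{hedimers}.

The second argument applies to rods at high density.
As in~\cite{ioffe,jauslin}, the reference system is a product of one-dimensional gases, and the conclusion is drawn from Pirogov--Sinai theory.
The difficulty is the Peierls estimate.
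Near~\eqref{eqn: prediction}, an interface may cost only about $k^{-1}\log k$ per unit length, so one cannot afford to enumerate its microscopic shapes.
Instead, we record a bounded number of coordinates for each portion of the interface of size $k$.
We then reveal the rest of the configuration twice, once upward and once downward, and compare its weight with the geometric mean of two subprobability measures.
This is a form of the Schur test.

Informally, we obtain the following.

\begin{theorem*}[Nematic order]
Hard rectangles on $\Z^2$ with aspect ratio $k\ge2000$, and hard rods of length $k\ge1000$, have a nematic phase.
For long rods, this phase extends from $z=100/k^2$ up to $\log z=k\log(k/\log k)-O(k)$.
\end{theorem*}

\subsection{Open problems}

Our results fall short of the predicted picture in several respects.
The bound $1000$ is still far from $7$.
For $w\ge2$, we reach a packing fraction bounded below uniformly in $k$, but not the columnar transition.
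For rods, we do not determine the $O(k)$ correction to~\eqref{eqn: prediction}.

\begin{problem}
Prove that, for every $\alpha>0$ and all large $k$, rods of length $k$ are nematic up to $z=((1-\alpha)k/\log k)^k$.
\end{problem}

We do show that the almost perfect alignment found here is impossible once $z\ge((1+\alpha)k/\log k)^k$.
We do not prove that orientational order disappears entirely there, or that the transition is of first order.

\section{Preliminaries}

\subsection{Model and main results}

\paragraph{Elementary objects}
Fix integers $l>w\ge1$.
Let $\cR^+$ and $\cR^-$ be the sets of horizontal and vertical $l\times w$ rectangles with corners in $\Z^2$, and let $\cR:=\cR^+\cup\cR^-$.
The distance $\rmd$ between two rectangles is the $L_\infty$-distance between their centers.
Two rectangles \textbf{overlap} if their interiors meet; this defines a graph on $\cR$.
A rectangle overlaps $(2l-1)(2w-1)$ parallel rectangles, itself included, and $(l+w-1)^2$ perpendicular ones, namely those at distance less than $(l+w)/2$.
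A \textbf{configuration} $\omega$ is a set of pairwise non-overlapping rectangles.

\paragraph{Gibbs measures}
For finite $U\subset\cR$, let $Z(U):=\sum_{\omega\subset U}z^{|\omega|}$ and $\mu_U(\omega):=z^{|\omega|}/Z(U)$.
A probability measure on configurations is \textbf{Gibbs in $U$} if, given $\omega\setminus U$, the law of $\omega\cap U$ is $\mu_{U'}$, where $U'$ consists of the rectangles in $U$ that overlap none of $\omega\setminus U$.
It is a \textbf{Gibbs measure} if it is Gibbs in every finite $U$.
For a translation-invariant measure, $\rho^\pm$ denotes the probability that a given rectangle of $\cR^\pm$ is present.

\paragraph{Main results}
We say that the model is \textbf{nematic} if it has a $\Z^2$-invariant Gibbs measure $\mu$ with $\rho^+>\rho^-$ whose correlations decay exponentially.
The last condition means that, for some $A,\xi>0$,
\begin{equation}\label{eqn: decay}
|\mu(E\cap E')-\mu(E)\mu(E')|\le A|F|e^{-\rmd(F,F')/\xi}
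\end{equation}
whenever the events $E,E'$ are determined by finite sets $F,F'\subset\cR$.
Reflecting $\mu$ in the diagonal gives a second Gibbs measure, with the opposite orientation.

\begin{theorem}[Rectangles]\label{thm: rectangles}
Suppose that
\begin{equation}\label{eqn: window}
l\ge1000(2w-1),\qquad \frac{100}{l^2}\le z\le\frac1{10l(2w-1)}.
\end{equation}
Then the model is nematic, with $\frac34z\le\rho^+\le z$ and $\rho^-\le ze^{-zl^2/6}$, and~\eqref{eqn: decay} holds with $A=1$ and $\xi=2l$.
\end{theorem}

The interval in~\eqref{eqn: window} is nonempty, and for $k\ge10^{72}$ it contains the interval treated in~\cite{he}.

\begin{theorem}[Rods]\label{thm: rods}
There is an absolute constant $C_0$ such that, for $w=1$ and $l=k\ge C_0$, the model is nematic whenever
\[
\frac{100}{k^2}\le z\le\Big(\frac{k}{C_0\log k}\Big)^k.
\]
For $z\ge1/(10k)$ in this range, $\rho^+\ge1/(13k)$ and $\rho^-\le k^{-10}$.
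At the upper endpoint, the fraction of uncovered sites is $O(k^{-2}\log k)$.
\end{theorem}

The next result shows that only the constants $100$ and $C_0$ in this statement can be improved.

\begin{proposition}[Limits of the range]\label{prop: limits}
\begin{enumerate}[label=(\alph*)]
\item If $l\ge1000(2w-1)$ and $z\le0.99/l^2$, then the Gibbs measure is unique.
\item Let $0<\alpha\le1$ and $w=1$, and let $l=k$ be large in terms of $\alpha$.
If $z\ge((1+\alpha)k/\log k)^k$, then every translation-invariant Gibbs measure has $\rho^\pm\ge\alpha/(5k^2)$.
\end{enumerate}
\end{proposition}

\subsection{Disagreement percolation tools}

We use two elementary facts.
First, under $\mu_U$ or any Gibbs measure, $j$ given rectangles are all present with probability at most $z^j$.
Second, deleting one edge from the overlap graph multiplies $Z(U)$ by at most $1+z^2\le e^{z^2}$, since every new configuration contains both ends of that edge.

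Let $\omega,\omega'$ be independent samples from $\mu,\mu'$, with joint law $\bP$.
A \textbf{disagreement path} is a self-avoiding path in the overlap graph that is contained in $\omega\triangle\omega'$.
It necessarily alternates between $\omega$ and $\omega'$.
We write $F\leftrightarrow F'$ if such a path joins $F$ to $F'$, and $r\leftrightarrow\ell$ if one joins $r$ to a rectangle at distance at least $\ell$ from it.
The following lemma is the argument of~\cite{vdb,vdbs}.

\begin{lemma}\label{lem: swap}
Let $\mu,\mu'$ be Gibbs in a finite set $U$, and let $E$ be determined by $F\subset U$.
Then
\[
\mu(E)-\mu'(E)\le\bP(\omega\in E,\ \omega'\notin E,\ F\leftrightarrow U^c).
\]
If $\mu=\mu'$ and $E'$ is determined by $U^c$, then $|\mu(E\cap E')-\mu(E)\mu(E')|\le\bP(F\leftrightarrow U^c)$.
\end{lemma}

\begin{proof}
When $F\not\leftrightarrow U^c$, exchange $\omega$ and $\omega'$ on the components of $\omega\triangle\omega'$ that meet $F$.
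This involution preserves $\bP$, changes nothing outside $U$, and reverses the sign of $1_E(\omega)-1_E(\omega')$.
Hence the event $F\not\leftrightarrow U^c$ contributes nothing to the expectation of this difference, or to that of its product with $1_{E'}(\omega)$.
\end{proof}

Applying the lemma to large neighborhoods $U$ of $F$ gives the following.

\begin{corollary}\label{cor: limit}
Let $\mu_j$ be Gibbs in $U_j$, where $U_j\uparrow\cR$.
Let $\bP_{i,j,x}$ be the product of $\mu_i$ and the translate of $\mu_j$ by $x$.
Suppose that $\limsup_{i,j\to\infty}\bP_{i,j,x}(r\leftrightarrow\ell)\le Ae^{-\ell/\xi}$ for all $r$, all $\ell$, and $x\in\{0,e_1,e_2\}$.
Then $\mu_j$ converges to a $\Z^2$-invariant Gibbs measure satisfying~\eqref{eqn: decay}.
\end{corollary}

\subsubsection{Application to the uniformly oriented system}

Set $\eps:=(2l-1)(2w-1)z$.

\begin{lemma}\label{lem: pure}
Suppose that $\eps\le1/5$.
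Let $U^\pm\subset\cR^\pm$ be finite sets of equal cardinality such that, for each sign, at most $N$ edges join $U^\pm$ to $\cR^\pm\setminus U^\pm$.
Then $Z(U^-)\le e^{0.579z^2N}Z(U^+)$.
\end{lemma}

\begin{proof}
Consider the gas with only one orientation, at fugacity $tz$ with $0<t\le1$.
Since $\eps<1$, counting paths shows that Cor.~\ref{cor: limit} applies to it.
This gives a translation-invariant Gibbs measure $\mu'$, whose density $\varrho(t)$ is the same for both orientations.

Apply Lem.~\ref{lem: swap} with $U=U^\pm$ and $\mu=\mu_U$.
Then $\mu(r\in\omega)-\varrho(t)$ is at most the probability of a disagreement path $r=r_0,\dots,r_{j+1}$ with $r_0\in\omega$ and only $r_{j+1}$ outside $U$.
As $r_{j+1}\in\omega'$, the integer $j$ is even.
In the corresponding bound on $\varrho(t)-\mu(r\in\omega)$, it is odd.
Summing over $r$, and counting the paths from their last edge, gives
\[
-z^2N\sum_{j\text{ odd}}\eps^jt^{j+2}\le t\frac{\rmd}{\rmd t}\log Z(U)-\varrho(t)|U|\le z^2N\sum_{j\text{ even}}\eps^jt^{j+2}.
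\]
Divide by $t$ and integrate over $(0,1]$, using the upper bound for $U^-$ and the lower bound for $U^+$.
The claim follows from $\sum_{j\ge0}5^{-j}/(j+2)<0.579$.
\end{proof}

\subsection{Renewal tools}\label{sec: renewal}

Here $w=1$ and $l=k$, and a rod is viewed as a set of $k$ consecutive sites.
Define $p\in(0,1)$ and $q:=1-p$ by
\[
z=p/q^k.
\]
In a finite region, $z^{|\omega|}$ is then proportional to the \textbf{weight} that assigns a factor $p$ to each rod and a factor $q$ to each uncovered site.
Here and in Sec.~\ref{sec: rods}, we assume that
\begin{equation}\label{eqn: rod range}
k\text{ is sufficiently large},\qquad p\ge\frac1{12k},\qquad q\ge\frac{C_1\log k}{k},
\end{equation}
where $C_1\ge1$ will be chosen in Sec.~\ref{sec: contour bound}.
The letters $c,C$ denote positive absolute constants that do not depend on $C_1$.

The \textbf{state} of a bond in a row is the number of sites to its right that are covered by the rod crossing it, and is $0$ if no rod crosses it.
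Read from left to right, the weights are the transition probabilities of a Markov chain $P$ on $\{0,\dots,k-1\}$, with $P(0,0)=q$, $P(0,k-1)=p$, and $P(s,s-1)=1$ for $s\ge1$.
Its stationary law is $\pi(s)=m_s/m$, where
\[
m_0:=1,\qquad m_s:=p\quad(s\ge1),\qquad m:=1+(k-1)p.
\]
The total weight of an interval of $n$ sites is $u(n):=P^n(0,0)$; the same normalization appears in~\cite[Sec.~VI]{shah}.
Extended by zero to $n<0$, it solves
\begin{equation}\label{eqn: recursion}
f(n)=qf(n-1)+pf(n-k),\qquad n\ge1.
\end{equation}
For any solution $f$, direct substitution shows that $\sum_{r=0}^{k-1}m_rf(n-r)$ does not depend on $n\ge0$, and that $\cE(n):=\sum_{r=0}^{k-1}m_rf(n-r)^2$ satisfies
\begin{equation}\label{eqn: energy}
\cE(n-1)-\cE(n)=\frac qp\,\big(f(n)-f(n-1)\big)^2.
\end{equation}
The first property, applied to $u$, gives
\begin{equation}\label{eqn: mass}
p\sum_{n\in I}u(n)\le1\qquad\text{for every interval $I$ of at most $k$ integers}.
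\end{equation}

\begin{lemma}\label{lem: mixing}
For $n\ge k^5$ and all $s,s'$, we have $|P^n(s,s')/\pi(s')-1|\le e^{-k/5}$.
\end{lemma}

\begin{proof}
Take $f:=u-1/m$, for which $\cE(0)\le1$ and the conserved sum vanishes.
Then $f$ vanishes or changes sign in every window $(n-k,n]$.
So the maximum of $f^2$ on the window is at most $k$ times the sum of its squared increments there.
By~\eqref{eqn: energy}, $\cE(n-k)-\cE(n)\ge q\cE(n)/(km)\ge k^{-3}\cE(n)$ for $n\ge k$.
Hence $f(n)^2\le\cE(n)\le e^{-k/2}$ for $n\ge k^5-2k$.
Finally, $P^n(s,s')/\pi(s')=mu(n')$ for some $n'\in[n-2k,n]$.
\end{proof}

\section{Peierls estimates for rectangles}\label{sec: rectangles}

In this section we assume~\eqref{eqn: window}.

\subsection{Islands}

Let $a:=\lfloor(l+w)/4\rfloor\ge0.2495\,l$.
The \textbf{tiles} are the squares $av+[0,a)^2$, $v\in\Z^2$.
We identify them with the points $v$ and measure distances between them in the $L_\infty$-norm.
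Each tile contains the centers of $a^2$ rectangles of each orientation.
Perpendicular rectangles overlap if their tiles are at distance at most $1$, and do not overlap if that distance is at least $4$.
Any two overlapping rectangles have centers within distance $5a$, and hence tiles within distance $5$.
By~\eqref{eqn: window},
\[
\lambda:=za^2\ge0.062\,zl^2\ge6.2,\qquad\eps\le1/5,\qquad z\le10^{-4}.
\]

For a set $K$ of tiles, let $K^\pm$ be the set of rectangles of $\cR^\pm$ centered in $K$, and let $K^{(j)}$ be the set of tiles at distance greater than $j$ from $K^c$.
Call $K$ \textbf{full} if every nearest-neighbor component of $K^c$ is infinite.
Fullness is preserved by intersections and by the operations $K\mapsto K^{(j)}$.
A \textbf{domain} is a pair $(\Lambda,\Delta)$ with $\Lambda$ finite and $\Delta\subset\Lambda^{(1)}$ full.
We write
\[
Z^\pm(\Lambda,\Delta):=Z(\Lambda^\pm\cup\Delta^\mp),\qquad\mu^\pm_{\Lambda,\Delta}:=\mu_{\Lambda^\pm\cup\Delta^\mp}.
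\]

An \textbf{island} is a nonempty, finite, full set $K$ that is connected by steps of length at most $2$.
Its \textbf{shore} $S(K)$ is the set of tiles at distance $1$ from $K$, and $n(K):=|S(K)|$.

Let $\omega$ be sampled from $\mu^+_{\Lambda,\Delta}$.
Let $M$ be the set of tiles containing the center of a vertical rectangle, and let $\bar M\subset\Delta$ be the union of $M$ and the finite nearest-neighbor components of $M^c$.
The classes of $\bar M$ under steps of length at most $2$ are full, and we call them the \textbf{islands of $\omega$}.
Their shores are disjoint subsets of $\Lambda$.

Suppose that $t\in\bar M$ and $t'\notin\bar M$ are at distance $1$.
Then either $t\in M$, or $t,t'$ are diagonal neighbors whose two common nearest neighbors lie in $M$.
In both cases, neither tile contains the center of a horizontal rectangle.
Therefore, for every island $K$ of $\omega$,
\begin{equation}\label{eqn: shore}
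\text{no center lies in $S(K)$, and all horizontal centers in $K$ lie in $K^{(1)}$.}
\end{equation}

Our goal in this section is the following estimate.

\begin{proposition}\label{prop: islands}
Let $(\Lambda,\Delta)$ be a domain, $\mathcal K$ a finite set of islands, and $F\subset\cR^+$ a finite set.
Consider the event that every $K\in\mathcal K$ is an island of $\omega$, and that every $r\in F$ belongs to $\omega$ and is centered in no island of $\omega$.
Under $\mu^+_{\Lambda,\Delta}$, its probability is at most
\[
z^{|F|}\prod_{K\in\mathcal K}e^{-\lambda n(K)/2}.
\]
\end{proposition}

\subsection{Auxiliary estimates}

Let $B_n$ be the number of islands with $n(K)=n$, up to translation.

\begin{lemma}\label{lem: count}
An island with $n(K)=n$ fits in a square of side $\lfloor n/2\rfloor-3$.
In particular, $n\ge8$.
Moreover,
\[
B_n\le\min\big\{2^{(\lfloor n/2\rfloor-3)^2},\ 0.315\cdot5.86^n\big\}.
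\]
\end{lemma}

\begin{proof}
Every row of the bounding box of $K$ contains at least two tiles of $S:=S(K)$, and the rows just above and below the box contain at least three each.
The same holds for columns.
This proves the first assertion and the first bound.

Call a set $*$-connected if it is connected by steps of $L_\infty$-length $1$.
The tiles at distance $1$ from a finite, full, $*$-connected set form a nearest-neighbor connected set (\cite[Lem.~2.23]{kesten}; see also~\cite{timar}).
The $*$-components of $K$ are full, and two of them at distance $2$ share a shore tile.
Hence $S$ is a polyomino.
Up to translation, there are at most $4.65^n$ polyominoes with $n$ tiles~\cite{klarner,rivest}.

Given $S$, the island is a union of finite $*$-components of $S^c$.
Suppose that there are $h$ such components.
They correspond to the bounded faces, other than unit squares, of the plane graph induced on $S$.
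These faces and the outer face all have length at least $8$.
If there are $g$ unit squares, Euler's formula gives $2(n-1+g+h)\ge4g+8h+8$, so $h\le(n-5)/3$.
Thus $B_n\le4.65^n2^{(n-5)/3}$.
\end{proof}

In particular, an island has at most $n^2/4$ tiles, and at most $(n/2+7)^2\le2n^2$ tiles lie within distance $5$ of it.
The computation in Appx.~\ref{appx: constants} shows that
\begin{equation}\label{eqn: sigma}
\sigma:=\sum_{n\ge8}B_nn^42^{n/10}e^{-\lambda n/2}\le1.2\cdot10^{-6}e^{-4(\lambda-6.2)},\qquad\text{so that}\quad\lambda\sigma\le10^{-5}.
\end{equation}
Hence, in any domain for which Prop.~\ref{prop: islands} holds,
\begin{equation}\label{eqn: one tile}
\mu^+_{\Lambda,\Delta}(\text{a given tile lies in an island of }\omega)\le\sigma/400\le e^{-3\lambda}/2.
\end{equation}

\begin{lemma}\label{lem: edges}
Let $K$ be an island.
Let $N$ be the number of edges in $\cR^+$ (or in $\cR^-$) for which the segment between the two centers meets $S(K)$.
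Then $z^2N\le0.302\,\lambda n(K)$.
These edges include all edges of that orientation class with exactly one end centered in $K$.
\end{lemma}

\begin{proof}
For a given displacement $(d_1,d_2)$, at most $(a+|d_1|)(a+|d_2|)$ segments meet a given tile.
Summing over $|d_1|<l$ and $|d_2|<w$ counts each edge twice, so
\[
z^2N\le\frac{\eps\lambda n(K)}2\Big(1+\frac l{2a}\Big)\Big(1+\frac w{2a}\Big)\le0.302\,\lambda n(K).
\]
A segment that leaves $K$ must pass through $S(K)$.
\end{proof}

\begin{lemma}\label{lem: chains}
Let $\omega,\omega'$ be independent samples from two measures of the form $\mu^+_{\Lambda,\Delta}$ for which Prop.~\ref{prop: islands} holds.
The second may be translated, together with its tiles, by any vector of $\Z^2$.
\begin{enumerate}[label=(\roman*)]
\item Let $t$ be a tile.
The probability that $t$ lies in an island of $\omega$, and that $r\leftrightarrow\ell$ for some $r\in\omega$ centered in $t$, is at most $4\cdot10^{-5}\cdot2^{-\ell/(5a)}$.
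\item For every rectangle $r$, we have $\bP(r\leftrightarrow\ell)\le2^{-\ell/(5a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each rectangle of a disagreement path by an \textbf{object}, labeled by the sample it comes from.
The object is the island of that sample in which the rectangle is centered, if there is one.
Otherwise it is the rectangle itself, which is then horizontal.
Call two objects \textbf{linked} if they can arise in this way from overlapping rectangles.
Erasing loops leaves a chain $o_0,o_1,\dots$ of distinct objects in which consecutive ones are linked.
Set
\[
(\zeta,s,h):=\begin{cases}(z,\ 5,\ 1)&\text{for a rectangle},\\(e^{-\lambda n/2},\ n/2+2,\ 10\lambda n^2)&\text{for an island with }n(K)=n,\end{cases}
\qquad\tilde\zeta:=2^{s/5}\zeta.
\]
By hypothesis, a given chain is present with probability at most $\prod_i\zeta(o_i)$.
By Lem.~\ref{lem: count}, the ends of the path are at distance at most $a(\sum_is(o_i)-5)$.

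Summing over the islands within distance $5$ of a given tile gives
\begin{equation}\label{eqn: near}
\sum_K\tilde\zeta(K)h(K)\le20\cdot2^{2/5}\lambda\sigma\le10^{-3}.
\end{equation}
It follows that
\[
\sum_{o'\text{ linked to }o}\tilde\zeta(o')h(o')\le h(o)/2.
\]
Indeed, if $o$ is a rectangle, the left side is at most $2\eps+10^{-3}$.
If $o$ is an island, it meets at most $n^2$ tiles of the other sample, so the left side is at most $2\lambda\cdot2n^2+10^{-3}n^2$.

Since $h\ge1$, iteration bounds the sum of $\prod_{i\ge1}\tilde\zeta(o_i)$ over all chains starting at $o_0$ by $2h(o_0)$.
So the paths that start in $o_0$ and span a distance of at least $\ell$ have total probability at most $2^{-\ell/(5a)}\tilde\zeta(o_0)h(o_0)$.
The sum of $\tilde\zeta h$ over the islands containing $t$ is at most $\frac{10}4 2^{2/5}\lambda\sigma\le4\cdot10^{-5}$, which proves (i).
For (ii), the sum over all possible $o_0$ is at most $2(2z+4\cdot10^{-5})\le1$.
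\end{proof}

\subsection{Proof of Proposition~\ref{prop: islands}}

We use induction on $|\Delta|$.
If $\Delta$ is empty, there are no islands and the bound is elementary.

\paragraph{Flipping an island}
We claim that every island $K\subset\Delta$ satisfies, with $n=n(K)$,
\begin{equation}\label{eqn: flip}
Z^-(K,K^{(1)})\le e^{(0.175\lambda+0.03)n}Z^+(K,K^{(3)}).
\end{equation}
Since $|K^{(1)}|<|\Delta|$, the induction hypothesis covers every domain $(K,\Delta')$, as well as its reflections.

Let $\le_+$ be the lexicographic order on tiles, and let $\le_-$ be the same order with the two coordinates exchanged.
Put $K_+:=K^{(3)}$ and $K_-:=K^{(1)}$.
For $t\in K_\pm$, the set $\Delta_t^\pm:=\{t'\in K_\pm:t'\le_\pm t\}$ is full.
Let $\eta_t^\pm$ be the probability, under $\mu^\pm_{K,\Delta_t^\pm}$, that a rectangle of $\cR^\mp$ is centered in $t$.
For $t\notin K_\pm$, let $\eta^\pm_t:=0$.
Adding the tiles one at a time gives
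\begin{equation}\label{eqn: telescope}
Z^\pm(K,K_\pm)=Z(K^\pm)\prod_{t\in K}(1-\eta_t^\pm)^{-1}.
\end{equation}

Let $d$ be the distance from $t\in K$ to $K^c$.
We show that
\begin{equation}\label{eqn: eta}
\eta_t^--\eta_t^+\le4\cdot10^{-5}\cdot2^{-(d-4)/5}.
\end{equation}
For $d\le3$, this follows from~\eqref{eqn: one tile}.
For $d\ge4$, reflect the measure defining $\eta_t^-$ in the diagonal of $t$.
The result is a measure of type $+$ that allows the same rectangles as $\mu^+_{K,\Delta_t^+}$ in all tiles within distance $d-4$ of $t$.
By Lem.~\ref{lem: swap}, $\eta_t^--\eta_t^+$ is at most the probability that a disagreement path leaves these tiles, starting from a vertical rectangle of the first sample centered in $t$.
Now apply Lem.~\ref{lem: chains}(i) with $\ell=(d-4)a$.

At most $8dn$ tiles of $K$ are at distance $d$ from $K^c$, and $\sum_{d\ge1}8d\,2^{-(d-4)/5}<724$.
By~\eqref{eqn: one tile} and~\eqref{eqn: eta},
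\[
\sum_{t\in K}\log\frac{1-\eta_t^+}{1-\eta_t^-}\le\sum_{t\in K}\frac{\eta_t^--\eta_t^+}{1-\eta_t^-}\le0.03n.
\]
Lems.~\ref{lem: pure} and~\ref{lem: edges} give $Z(K^-)\le e^{0.175\lambda n}Z(K^+)$.
With~\eqref{eqn: telescope}, this proves~\eqref{eqn: flip}.

\paragraph{Filling the shores}
Suppose that the event in the proposition can occur.
For the moment, require in addition that $\omega$ has no other island within distance $4$ of $\bigcup\mathcal K$.
Let $U_0$ consist of the rectangles of $\Lambda^+$ whose tiles are at distance at least $2$ from $\bigcup\mathcal K$, together with those of $\Delta^-$ whose tiles are at distance at least $5$.
By~\eqref{eqn: shore}, the configurations in this smaller event have total weight at most
\[
z^{|F|}Z(U_0)\prod_{K\in\mathcal K}Z^-(K,K^{(1)}).
\]

On the other hand, the sets $U_0$, $K^+\cup(K^{(3)})^-$ and $S(K)^+$, for $K\in\mathcal K$, are disjoint subsets of $\Lambda^+\cup\Delta^-$.
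No vertical rectangle in one of these sets overlaps a rectangle in another.
Delete all edges between different sets, and all edges inside the sets $S(K)^+$.
Each deleted edge is counted in Lem.~\ref{lem: edges}, so
\[
Z^+(\Lambda,\Delta)\ge Z(U_0)\prod_{K\in\mathcal K}Z^+(K,K^{(3)})\,(1+z)^{a^2n(K)}e^{-0.302\lambda n(K)}.
\]
We have $a^2\log(1+z)\ge0.9999\lambda$ and $(0.9999-0.302-0.175)\lambda-0.03\ge\lambda/2+0.1$.
By~\eqref{eqn: flip}, the smaller event therefore has probability at most
\begin{equation}\label{eqn: closed family}
z^{|F|}\prod_{K\in\mathcal K}\zeta_0(K),\qquad\zeta_0(K):=e^{-(\lambda/2+0.1)n(K)}.
\end{equation}

\paragraph{Summing over nearby islands}
In general, enlarge $\mathcal K$ by repeatedly adding the islands of $\omega$ that lie within distance $4$ of it.
The bound~\eqref{eqn: closed family} applies to the enlarged family, which is spanned by a forest rooted at $\mathcal K$.

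Let $T_j(K)$ be the sum, over such trees with root $K$ and depth at most $j$, of the product of $\zeta_0$ over the non-root islands.
Then $T_0=1$ and $T_{j+1}(K)\le\exp\{\sum_{K'}\zeta_0(K')T_j(K')\}$, where $K'$ ranges over the islands within distance $5$ of $S(K)$.
By~\eqref{eqn: near} and induction on $j$, we get $T_j(K)\le e^{0.1n(K)}$.
Summing~\eqref{eqn: closed family} over the enlarged families completes the proof.\qed

\section{Peierls estimates for rods}\label{sec: rods}

In this section we use the notation of Sec.~\ref{sec: renewal} and assume~\eqref{eqn: rod range}.
Set
\[
b:=\lfloor k/2\rfloor,\qquad L:=bk^8,\qquad\delta:=e^{-k/6}.
\]
Partition the lattice into $L\times L$ \textbf{blocks}, and each block into $b\times b$ \textbf{cells}.

\subsection{Contour representation}

Give vertical bonds states in the same way as horizontal ones, reading upward.
Each side of a block then carries a vector $s$ of $L$ states, and we set $\Pi(s):=\prod_y\pi(s_y)$.
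The factor $p$ of a rod is attributed to the block containing its first site.

Call a block \textbf{horizontal} if it meets at least one horizontal rod and no vertical rod.
Given the states $s,s'$ on its left and right sides, the total weight of a horizontal block is
\[
T(s,s')=\prod_{y=1}^LP^L(s_y,s'_y)-q^{L^2}1_{s=s'=0}.
\]
By Lem.~\ref{lem: mixing} and~\eqref{eqn: rod range}, $|T(s,s')/\Pi(s')-1|\le\delta$.

We make the decoupling exact by Doeblin's splitting device.
Given the rods, and independently for different blocks, a horizontal block receives \textbf{spin} $+$ with probability $(1-\delta)\Pi(s')/T(s,s')\in[1-2\delta,1]$, and spin $0$ otherwise.
Vertical blocks receive spin $-$ or $0$ in the same way.
All other blocks have spin $0$.
A block with spin $+$ thus has weight exactly $(1-\delta)\Pi(s')$, whatever its left state, and has zero states on its top and bottom sides.

For a large square $\Lambda$ of blocks, let $\mu^+_\Lambda$ be the law of the rods contained in $\Lambda$ and of their spins, conditioned on spin $+$ in the three outermost layers of blocks.
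Its marginal on rods is Gibbs in the set of rods in $\Lambda$ that do not meet these layers.

Contours are defined from the spins in the standard way~\cite[Sec.~7.2]{friedli}.
A block is \textbf{correct} if its $3\times3$ neighborhood has constant nonzero spin.
A \textbf{contour} $\gamma$ consists of a $*$-component $S$ of the incorrect blocks, together with the spins on $S$.
We write $|\gamma|:=|S|$.
Each component of $S^c$ is labeled by the common spin along its boundary.
The \textbf{hull} of $\gamma$ is the union of $S$ and the finite components of $S^c$.
A contour is \textbf{external} if it lies in the hull of no other contour.

Let $\zeta(\gamma)$ be $(1-\delta)^{-|S|}$ times the total weight of the configurations in $S$ with the prescribed spins, under the following boundary condition.
Consider a block outside $S$ that has label $+$ and shares a side with $S$.
If this is its right side, the state there is weighted by $\Pi$.
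If it is its left side, the state is free.
If it is its top or bottom side, the state is zero.
For label $-$, use the reflected rule.

The weight of a correct block is a product over its four sides.
Hence the $\mu_\Lambda^+$-probability of a spin configuration is proportional to $\prod_\gamma\zeta(\gamma)$.
The weights $\zeta$ are nonnegative and invariant under block translations.
They are also invariant under diagonal reflection combined with reversal of all spins.

\begin{proposition}\label{prop: contours}
If $C_1$ is large enough, then $\zeta(\gamma)\le k^{-20|\gamma|}$ for every contour $\gamma$.
\end{proposition}

\subsection{Auxiliary estimates}

Set
\[
D:=10^9,\qquad\theta:=q/D^2,\qquad\beta:=\theta/2000,\qquad R:=\max\{D,\lceil1/(100p)\rceil\}.
\]
Then $2R\le b$ and $1/100\le pR\le D$.
Let $\chi_r:=1$ for $r<R$ and $\chi_r:=e^{-\theta}$ for $r\ge R$.

The first lemma will control a horizontal region whose two sides slope in the same direction.

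\begin{lemma}\label{lem: hankel}
For $N\ge b$, the symmetric matrix
\[
H_N(r,s):=\chi_r\chi_s\sqrt{m_rm_s}\;u(N-r-s),\qquad0\le r,s<b,
\]
has Euclidean operator norm at most $e^{-2\beta}$.
In particular, $u(N)\le e^{-2\beta}$.
\end{lemma}

\begin{proof}
Given $g\in\R^b$, let $f$ solve~\eqref{eqn: recursion} with $f(0)=g_0$, with $f(s-k)=\chi_sg_s/\sqrt p$ for $1\le s<b$, and with all other initial values zero.
Then $\cE(0)\le\|g\|^2$, and $f(n)=\sum_s\chi_s\sqrt{m_s}\,g_su(n-s)$ for $n\ge0$.
Put
\[
X:=\sum_{0\le r<R}m_rf(N-r)^2,\quad Y:=\sum_{R\le r<b}m_rf(N-r)^2,\quad\cD:=\sum_{n=1}^N(f(n)-f(n-1))^2.
\]
Then $\|H_Ng\|^2=X+e^{-2\theta}Y$, while~\eqref{eqn: energy} gives $\|g\|^2\ge X+Y+q\cD/p$.

For $r<R\le r'<2R$, we have $f(N-r)^2\le2f(N-r')^2+4R\cD$.
Averaging over $r'$ and summing over $r$ gives
\[
X\le(1+pR)\Big(\frac{2Y}{pR}+4R\cD\Big)\le404\Big(Y+\frac{D^2\cD}p\Big).
\]
Thus $q\cD/p\ge\theta X/404-\theta Y$, and
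\[
\|g\|^2\ge(1+\theta/404)X+(1-\theta)Y\ge e^{\theta/500}\|H_Ng\|^2.\qedhere
\]
\end{proof}

The second lemma will control a horizontal region whose two sides converge.

\begin{lemma}\label{lem: funnel}
Fix $h\ge1$ and $n_1\ge b$, and let $I:=\{n\ge b:n_1-k<n\le n_1\}$.
Then
\[
\sum\ \prod_{y=1}^he^{2\beta}m_{s_y}m_{s'_y}u(n_y)^2\le k^9,
\]
where the sum runs over nonnegative integers $s_y,s'_y$ such that $s_1=s_1'=0$ and $n_y:=n_{y-1}-s_y-s'_y$ lies in $I$ for $2\le y\le h$.
\end{lemma}

\begin{proof}
Write $u=\sum_{j\ge0}u_j$ according to the number of rods, so that $u_j(jk+t)=\binom{t+j}jp^jq^t$ for $t\ge0$.
Each $u_j$ is unimodal, with a mode at $jk+\lfloor qj/p\rfloor$.
These modes are at least $k$ apart, so at most one of them lies in $I$.
For $n\in I$, let $d(n)$ be one plus the distance from $n$ to the set formed by the endpoints of $I$ and this mode, if it exists.
The interval $\{n':|n'-n|<d(n)\}$ is contained in $I$, and every $u_j$ is monotone on it.
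Hence the sum of $u_j$ over this interval is at least $d(n)u_j(n)$.
Summing over $j$ and using~\eqref{eqn: mass} gives $p\,d(n)u(n)\le1$, and therefore
\begin{equation}\label{eqn: unimodal}
\sum_{n\in I}2p\,(1+p\,d(n))\,u(n)^2\le4p\sum_{n\in I}u(n)\le4.
\end{equation}

Now group the terms of the sum by the set of distinct values taken by $(n_y)$.
The repetitions of a value $n$ contribute at most $\phi(n):=\sum_{i\ge1}(e^{2\beta}u(n)^2)^i$.
A jump of size $j\ge1$ contributes $\sum_{s+s'=j}m_sm_{s'}\le2p(1+pj)$.

Split $I$ into at most four intervals, on each of which $d$ is affine with slope $\pm1$.
A jump within one of these intervals has size at most the larger of the values of $d$ at its two ends, and we charge it to that end.
No point is charged twice.
At most three jumps pass between different intervals, and each of them has $1+pj\le k$.
A charge to $n_1$ costs at most one more factor $k$.
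Hence the sum is at most
\[
k^4\phi(n_1)\prod_{n\in I}\big[1+2p\,(1+p\,d(n))\,\phi(n)\big].
\]

By Lem.~\ref{lem: hankel}, $\phi(n)\le Cu(n)^2/q\le Cku(n)^2$.
Also, $\phi(n)\le2u(n)^2$ when $u(n)\le1/2$.
If $q\ge1/2$, then~\eqref{eqn: unimodal} bounds the product by a constant.
If $q<1/2$, then~\eqref{eqn: mass} shows that at most three $n\in I$ have $u(n)>1/2$, so the product is at most $Ck^3$.
In either case, the total is at most $Ck^8\le k^9$.
\end{proof}

\subsection{Estimate for the interface weight}

In this subsection we work on a cylinder, identifying columns modulo some multiple of $L$.
Fix a finite union $Q$ of cells, in which horizontal rods will be forbidden.
Let $\nu$ range over finite configurations of vertical rods.
We assume that one fixed column of cells meets neither $Q$ nor $\nu$.

A site is an \textbf{obstacle} if it lies in $Q$ or on a rod of $\nu$.
In a row containing obstacles, a \textbf{gap} is a maximal interval free of them, and its \textbf{walls} are the obstacles that bound it.
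A gap is \textbf{wide} if it contains a full row of some cell.
Wide gaps have length at least $b$.
All other gaps have length at most $2b-2<k$, so they cannot hold a rod.

Let $A=A(\nu)$ be the union of the wide gaps and the rows without obstacles.
A \textbf{hole} is a site outside $A$ that is not covered by $\nu$.
Summing over the horizontal rods in all rows that contain obstacles gives the weight
\[
W(\nu):=p^{|\nu|}\,q^{\#\text{holes}}\prod_{\text{wide gaps }I}u(|I|).
\]
Let $\cC(\nu)$ be the set of cells containing a site outside $A$ that has a nearest neighbor in $A$.

\begin{proposition}\label{prop: interface}
For every finite set $\cC$ of cells, uniformly in $Q$ and in the circumference,
\[
\sum_{\nu:\,\cC(\nu)=\cC}W(\nu)\le\big(k^{63}e^{-cqk}\big)^{|\cC|}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: trapezoids.}
A \textbf{strip} is a row of cells.
An obstacle in a strip is \textbf{lower} if it lies in $Q$ or on a rod that starts below the strip, and \textbf{upper} otherwise.
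Lower obstacles continue down to the bottom of the strip.
Since $b<k$, upper obstacles continue beyond its top.
Consequently, for each cell, the following five sets of rows are intervals: the rows in which it has no obstacle; those in which its leftmost obstacle is lower; those in which that obstacle is upper; and the two analogous sets for its rightmost obstacle.

The left wall of a wide gap is the rightmost obstacle of its cell in that row, and the right wall is the leftmost obstacle of its cell.
Group the wide gaps by the cells containing their two walls and by the types, lower or upper, of these walls.
Call each group a \textbf{trapezoid}.
Its left walls form one \textbf{side}, and its right walls form the other.

The set of rows of a trapezoid is an intersection of intervals of the above kind, one for each wall cell and one for each cell in between.
So it is an interval, and its first row is the first row of one of these intervals.
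That interval can be chosen to belong to a cell of $\cC$.
Indeed, the wall cells lie in $\cC$, and if the first row is not the bottom of the strip, so does any intermediate cell that becomes free of obstacles in that row.
Each interval is chosen by at most one trapezoid.
Hence there are at most $5|\cC|$ trapezoids.

For each side, record its cell, its type, whether it is left or right, its first and last rows, and the positions of its walls in these two rows.
The set of all records is the \textbf{skeleton} of $\nu$.
It consists of at most $10|\cC|$ out of $4b^4|\cC|$ possible records, so there are at most $k^{40|\cC|}$ skeletons.
Fix one of them.
It determines which sides are paired, and hence which rows and columns each trapezoid meets.
It also determines the rows without obstacles, since these are the rows that meet no trapezoid.

\medskip\noindent\emph{Step 2: steps, corners and capped sites.}
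Along an upper side, the wall moves toward the interior of the trapezoid as one goes up.
Its \textbf{step} in a row is its distance from the wall in the row below, and is zero in the first row of the trapezoid.
Along a lower side, the wall moves toward the interior as one goes down.
Its step is its distance from the wall in the row above, and is zero in the last row.
The steps along any one side sum to less than $b$.
Since both sides are monotone, a trapezoid meets each column in an interval.

A wall with a positive step is a \textbf{corner}.
On an upper side, a corner is the bottom tip of a rod; on a lower side, it is a top tip.
A corner belongs to only one side, because the previous wall of that side continues into the same row of the same cell.

A site outside $A$ is \textbf{capped from above} if its column contains a site of $A$ above it, in the same strip or the next one.
Being capped from below is defined symmetrically, and \textbf{capped} means either.
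Since $2b\le k$, a bottom tip is never capped from above, and a top tip is never capped from below.

\medskip\noindent\emph{Step 3: two scans.}
By Lem.~\ref{lem: hankel}, the vector $\psi_N:=\sum_{j\ge0}(e^\beta H_N)^j\mathbf 1$ is well defined and positive, and $e^\beta H_N\psi_N\le\psi_N$ entrywise.
Define $F^\uparrow(\nu)$ to be the product of the following factors.
\begin{enumerate}[label=(\alph*)]
\item Consider a row of a trapezoid that has one lower and one upper side.
Let $n$ be its length, $r$ its lower step, $s$ its upper step, and $N:=n+r+s$.
This row contributes $e^\beta H_N(r,s)\psi_N(s)/\psi_N(r)$.
\item A trapezoid with two upper sides, lengths $n_y$ and steps $s_y,s'_y$ contributes
\[
k^{-9}\prod_ye^{2\beta}m_{s_y}m_{s'_y}u(n_y)^2.
\]
A trapezoid with two lower sides contributes $1$.
\item Each hole, and each bottom tip that is not a corner, contributes as follows.
\begin{center}
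\begin{tabular}{lcc}
\toprule
&hole&bottom tip\\
\midrule
capped from above&$1$&impossible\\
capped from below only&$q^2e^{\beta p}$&$pe^\beta$\\
not capped&$q$&$p$\\
\bottomrule
\end{tabular}
\end{center}
\end{enumerate}
Define $F^\downarrow(\nu)$ in the same way, exchanging upper with lower, bottom with top, and above with below.
We claim that, summing over all $\nu$ with the given skeleton,
\begin{equation}\label{eqn: kraft}
\sum_\nu F^\uparrow(\nu)\le1,\qquad\sum_\nu F^\downarrow(\nu)\le1.
\end{equation}

Reveal $\nu$ and $A$ row by row, going upward.
It suffices to check that, at every choice, the factors of the possible outcomes sum to at most $1$.
On entering a strip, we know its lower obstacles, and hence all its lower sides.
In each row, we first reveal the wide gaps.
In case (a), both $r$ and $n+s$ are already known, so $N$ is known, and the sum over $s$ is at most $1$ by the choice of $\psi_N$.
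In case (b), we reveal the entire shape of a trapezoid with two upper sides on reaching its first row, and Lem.~\ref{lem: funnel} applies.

At this point, the set $A$ and the corners are known in the current row.
Every other site of the row that lies outside $A$, and is not covered by a rod starting below it, is either a hole or a bottom tip.
We know whether it is capped from below.
We also know whether it is capped from above.
This happens exactly when the current or next strip contains a higher row without obstacles, or a trapezoid that meets its column but has not met it so far.
Finally, $\beta\le q/4$ gives
\[
q^2e^{\beta p}+pe^\beta\le1-pq+4\beta p\le1,
\]
so each line of the table sums to at most $1$.
This proves the first inequality in~\eqref{eqn: kraft}.
The second is proved by scanning downward, in which case the upper obstacles are known on entering a strip.

\medskip\noindent\emph{Step 4: comparison with the weight.}
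In $W(\nu)^2$, assign one factor $p$ to each of the two tips of every rod.
In the product $F^\uparrow F^\downarrow$, the vectors $\psi_N$ cancel.
Apart from the factors $\chi$ and $k^{-9}$, a wide gap of length $n$ contributes $e^{2\beta}u(n)^2$, times $p$ for each of its corners.
Every other tip contributes $p$, or $pe^\beta$ if it is capped.
A hole contributes $q^2$ if it is not capped, and at least $q^2e^{\beta p}$ if it is.
There are at most $10b|\cC|/D$ steps of size at least $R$.
Therefore
\begin{equation}\label{eqn: product}
F^\uparrow(\nu)F^\downarrow(\nu)\ge W(\nu)^2\,k^{-45|\cC|}\exp\{\beta G-20\theta b|\cC|/D\},
\end{equation}
where
\[
G:=\#\{\text{sites that are walls of wide gaps or capped tips}\}+p\cdot\#\{\text{capped holes}\}.
\]

\medskip\noindent\emph{Step 5: a lower bound on $G$.}
Let $v\notin A$ have a nearest neighbor $v'\in A$.
Then $v'$ lies in a horizontal run $I$ of $b$ sites of $A$.
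The row of $v$ contains an obstacle within distance $2b$ of $v$, and this obstacle lies in a vertical run $J$ of $b$ obstacles.
Consider the $b\times b$ square formed by the columns of $I$ and the rows of $J$.

Suppose first that at least $b/2$ rows of this square meet $A$.
Each of them contains a wall of a wide gap, lying between a site of $A$ in the square and the run $J$.
This contributes at least $b/2$ to $G$.

Otherwise, each column of the square contains at least $b/2$ sites outside $A$.
These sites are within vertical distance $b$ of $I$, so they are capped.
If they are all holes, the column contributes at least $pb/2\ge1/50$ to $G$.
If one of them lies on a rod, the tip of that rod nearest to $I$ is capped, and it contributes $1$.

In both cases, the sites within distance $4b$ of $v$ contribute at least $b/50$.
Choose one such $v$ in each cell of $\cC$.
No site is counted more than $81$ times, so $G\ge b|\cC|/5000$.

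The exponent in~\eqref{eqn: product} is therefore at least $(10^{-7}-2\cdot10^{-8})\theta b|\cC|\ge2cqk|\cC|$.
By~\eqref{eqn: kraft} and the Cauchy--Schwarz inequality, each skeleton contributes at most $(k^{23}e^{-cqk})^{|\cC|}$.
Summing over the skeletons completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: contours}}\label{sec: contour bound}

Choose $C_1$ so that $k^{63}e^{-cqk}\le k^{-200}$.
By symmetry, we may assume that the exterior of $\gamma$ has label $+$.
Let $S$ be the support of $\gamma$, and let $Q$ be the union of the components of $S^c$ with label $-$.
Place $S$ on a very wide cylinder.
Consider the configurations in which no horizontal rod meets $Q$ and all vertical rods lie in $S\cup Q$.

Outside $S$, there are at most $2|S|$ maximal runs of blocks that end on $S$ and are either horizontal with label $+$ or vertical with label $-$.
By Lem.~\ref{lem: mixing}, the total weight of such a run with end states $s,s'$ is at least $(1-\delta)\Pi(s')$.
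Up to the factor $1-\delta$, this is the boundary condition used to define $\zeta(\gamma)$.
A row of sites without obstacles has weight $\operatorname{tr}P^{N_0}$, which tends to $1$ as the circumference $N_0$ tends to infinity.
Only finitely many rows meet $S$, so for large $N_0$,
\begin{equation}\label{eqn: zeta bound}
\zeta(\gamma)\le2(1-\delta)^{-3|S|}\sum_\nu W(\nu)\,\bP(\text{the spins on $S$ are those of }\gamma\mid\nu).
\end{equation}
Here the horizontal rods are sampled in proportion to their weight, given $\nu$.

Call a block of $S$ \textbf{accidental} if it has spin $0$ but does not meet rods of both orientations.
Such a block is either empty or received spin $0$ in the splitting.
Given $\nu$ and the states on all sides of blocks, different blocks are accidental independently, each with probability at most $3\delta$.

Suppose that the spins on $S$ are those of $\gamma$.
The $3\times3$ neighborhood of each block of $S$ contains either a block with spin $0$, or two blocks with opposite spins that share a side.
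These blocks belong to $S$.
Unless we have found an accidental block, they meet both a horizontal rod, which lies in $A$, and a vertical rod, which does not.
They then contain a cell of $\cC(\nu)$.
Hence
\[
|\cC(\nu)|+\#\{\text{accidental blocks}\}\ge|S|/9.
\]

The components with label $+$ lie in $A$, while $Q$ is disjoint from $A$.
So $\cC(\nu)$ is contained in the blocks of $S$ and their nearest neighbors, which comprise at most $5k^{16}|S|$ cells.
By Prop.~\ref{prop: interface}, for any $t\ge1$ the sum in~\eqref{eqn: zeta bound} is at most
\[
t^{-|S|/9}(1+tk^{-200})^{5k^{16}|S|}(1+3t\delta)^{|S|}.
\]
Taking $t=k^{184}$ gives $\zeta(\gamma)\le(Ck^{-184/9})^{|S|}\le k^{-20|S|}$.\qed

\section{Nematic order}

\subsection{Proof of Theorem~\ref{thm: rectangles}}

Let $\Lambda$ run through squares of tiles increasing to the plane.
By Prop.~\ref{prop: islands}, Lem.~\ref{lem: chains}(ii) and Cor.~\ref{cor: limit}, the measures $\mu^+_{\Lambda,\Lambda^{(1)}}$ converge to a $\Z^2$-invariant Gibbs measure $\mu$.
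Since $2^{-\ell/(5a)}\le e^{-\ell/(2l)}$ for $\ell\ge0$, it satisfies~\eqref{eqn: decay} with $A=1$ and $\xi=2l$.

Let $X$ be the number of vertical rectangles centered in a given tile.
Then $\mathbb E[X(X-1)]\le\lambda\,\mathbb E[X]$, and $\mu(X>0)\le e^{-3\lambda}/2$ by~\eqref{eqn: one tile}.
By the Cauchy--Schwarz inequality,
\[
a^2\rho^-=\mathbb E[X]\le(1+\lambda)\mu(X>0)\le\lambda e^{-3\lambda}.
\]
Hence $\rho^-\le ze^{-zl^2/6}$.
The probability that $r$ is present equals $z$ times the probability that no rectangle of $\omega$, including $r$ itself, overlaps $r$.
So
\begin{equation}\label{eqn: density}
z\ge\rho^+\ge z\big[1-(2l-1)(2w-1)\rho^+-(l+w-1)^2\rho^-\big].
\end{equation}
The bracket is at least $1-\frac15-2zl^2e^{-zl^2/6}\ge\frac34$.\qed

\subsection{Proof of Theorem~\ref{thm: rods}}

Thm.~\ref{thm: rectangles} covers $z\le1/(10k)$, so suppose that $z\ge1/(10k)$.
Then $p\ge1/(12k)$.
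Moreover, either $q\ge1/2$, or $q=(p/z)^{1/k}\ge C_0\log k/(2k)$.
Thus~\eqref{eqn: rod range} holds if $C_0$ is large.

\paragraph{Orientational order}
We use the following result of Pirogov--Sinai theory~\cite{zahradnik,borgs}; see also~\cite[Ch.~7]{friedli}.
Consider a contour model with two labels and nonnegative translation-invariant weights $\zeta(\gamma)\le e^{-\tau|\gamma|}$.
There is an absolute constant $\tau_0$ such that, if $\tau\ge\tau_0$, then at least one label is stable.
Under a stable boundary condition, in any box, distinct contours $\gamma_1,\dots,\gamma_j$ are all external with probability at most $\prod_ie^{-(\tau-\tau_0)|\gamma_i|}$.

By Prop.~\ref{prop: contours}, this applies with $\tau=20\log k$.
The reflection symmetry of $\zeta$ makes both labels stable.
Hence
\begin{equation}\label{eqn: external}
\mu_\Lambda^+(\gamma_1,\dots,\gamma_j\text{ are external})\le\prod_ik^{-19|\gamma_i|}.
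\end{equation}
All blocks outside the hulls of the external contours have spin $+$.
At most $C^n$ contours of size $n$ have a given block in their hull.
So a given block meets a vertical rod with probability at most $k^{-10}$.

\paragraph{Absence of translational order}
We verify the hypothesis of Cor.~\ref{cor: limit}.
Take independent samples from $\mu^+_\Lambda$ and from the translate of $\mu^+_{\Lambda'}$ by $x\in\{0,e_1,e_2\}$.
Call a block $B$ \textbf{unmatched} if $B$ and $B+x$ have spin $+$ in the respective samples, and some row of $B\cap(B+x)$ has no bond at which both samples have state $0$.

In both samples, condition on the spins and on the states on all sides of blocks.
The blocks are then independent.
In a block with spin $+$, the rows are independent bridges of the chain $P$, conditioned on the block not being empty, an event of probability at least $1-\delta$.
In a given row, examine $k^3$ successive bonds that are at least $k^5$ apart and at least $k^5$ from the ends.
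By Lem.~\ref{lem: mixing}, a bridge has state $0$ at each of them with conditional probability at least $1/(2k)$.
So blocks are unmatched independently, each with probability at most
\begin{equation}\label{eqn: unmatched}
2L\big(1-1/(4k^2)\big)^{k^3}\le k^{-19}.
\end{equation}

Let a disagreement path span a distance $\ell\ge4L$, and let $B$ be a block that it meets.
Suppose that the $3\times3$ neighborhood of $B$ meets no hull of an external contour of either sample.
Then the path stays in one row until it leaves this neighborhood.
It therefore crosses a block next to $B$, and that block is unmatched.

Take as objects the hulls of external contours, of size $|\gamma|$, and the unmatched blocks, of size $1$.
We have shown that the whole path lies within distance $CL$ of the objects.
Erasing loops gives a chain of distinct objects of total size at least $c\ell/L$.
It starts within distance $CL$ of the start of the path, and consecutive objects are within distance $CL$ of each other.
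There are at most $C^n$ such chains of total size $n$.
By~\eqref{eqn: external} and~\eqref{eqn: unmatched}, each is present with probability at most $k^{-19n}$.
Hence $\bP(r\leftrightarrow\ell)\le Ce^{-c\ell/L}$.

By Cor.~\ref{cor: limit}, the laws of the rods converge to a $\Z^2$-invariant Gibbs measure satisfying~\eqref{eqn: decay}.

\paragraph{Densities}
We have already shown that $\rho^-\le k^{-10}$.
Inequality~\eqref{eqn: density}, which holds for every translation-invariant Gibbs measure, then gives
\[
\rho^+\ge\frac{z(1-k^{-8})}{1+2kz}\ge\frac1{13k}.
\]
Given that a block meets no vertical rod, Lem.~\ref{lem: mixing} shows that a site at its center is uncovered with probability $(1+O(\delta))q/m$.
So the fraction of uncovered sites is $q/m+O(k^{-10})$.
At the upper endpoint, $q\le z^{-1/k}=C_0\log k/k$, and this fraction is $O(k^{-2}\log k)$.\qed

\subsection{Proof of Proposition~\ref{prop: limits}}

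For (a), each rectangle overlaps at most $1.004\,l^2$ others.
For any two Gibbs measures, a disagreement path of $j$ steps from a given rectangle thus has probability at most $(1.004\,l^2z)^j$, which tends to $0$.
By Lem.~\ref{lem: swap}, the two measures coincide.

For (b), we use the strip tilings of~\cite{dhar,shah}.
Take an $N\times N$ square and condition on all rods not contained in it.
Give the configurations on the remaining sites the weights of Sec.~\ref{sec: renewal}.
These sites contain a square whose side is a multiple of $k$ and at least $N-3k$.
Cut that square into strips of height $k$.

Let $T:=\lfloor k/\log k\rfloor$.
In each strip, place $\lfloor(N-3k)/(k+T)\rfloor$ consecutive units, each made of a $k\times k$ square of horizontal rods followed by fewer than $T$ vertical rods.
Complete the strip with vertical rods, and leave all other sites uncovered.
Each unit can be chosen in $T$ ways, so the conditional partition function is at least
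\[
\exp\Big\{N^2\Big[\frac{\log T}{k(k+T)}+\frac{\log p}k\Big]-O_{k,z}(N)\Big\}.
\]
Since $q\le z^{-1/k}\le\log k/((1+\alpha)k)$, the bracket is at least $0.45\,\alpha k^{-2}\log k$ for large $k$.

On the other hand, since $u\le1$, the configurations with a given set of vertical rods have total weight at most $1$.
Let $\rho:=\alpha/(5k^2)$.
For large $k$, the number of sets of at most $\rho N^2$ vertical rods is at most
\[
(e/\rho)^{\rho N^2}\le\exp\{0.41\,\alpha N^2k^{-2}\log k\}.
\]
So the probability that the square contains at most $\rho N^2$ vertical rods tends to $0$ as $N\to\infty$.
Hence $\rho^-\ge\rho$, and by symmetry $\rho^+\ge\rho$.\qed

\appendix

\section{Numerical constants}\label{appx: constants}

We verify~\eqref{eqn: sigma}.
Since every term has $n\ge8$, it suffices to treat $\lambda=6.2$.
In that case $2^{1/10}e^{-\lambda/2}<y:=0.0483$, so $\sigma\le\sum_nB_nn^4y^n$.
For $n\le19$, the first bound of Lem.~\ref{lem: count} gives the following.

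\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Values of $n$}&\textbf{Bound on $B_n$}&\textbf{Bound on the contribution}\\
\midrule
$8,9$&$2$&$2.7\cdot10^{-7}$\\
$10,11$&$2^4$&$1.2\cdot10^{-8}$\\
$12,13$&$2^9$&$1.9\cdot10^{-9}$\\
$14,15$&$2^{16}$&$1.1\cdot10^{-9}$\\
$16,17$&$2^{25}$&$2.1\cdot10^{-9}$\\
$18,19$&$2^{36}$&$1.6\cdot10^{-8}$\\
\bottomrule
\end{tabular}
\end{center}

For $n\ge20$, the second bound gives the terms $0.315\,n^4(5.86y)^n$.
The first of these is less than $5.5\cdot10^{-7}$, and the ratio of consecutive terms is less than $0.345$.
Their sum is therefore less than $8.4\cdot10^{-7}$.
Altogether, $\sigma<1.2\cdot10^{-6}$.

\end{document}
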